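\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\Hb}{\overline{H}}
\newcommand{\ub}{\overline{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp rates of homogenization]{Sharp rates of convergence in the homogenization of first order equations with $u/\epsilon$-periodic Hamiltonian}
\author{Claude}
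\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rate of homogenization for Hamilton-Jacobi equations whose Hamiltonian is coercive, possibly nonconvex, and periodic in $t/\ep$, $x/\ep$ and $u^\ep/\ep$. Achdou and Patrizi bounded the error at time $t$ by $Ce^t\ep^{1/3}$. Under weaker assumptions, we bound it by $Ct^{3/5}\ep^{2/5}$ in dimension one and by $Ct^{2/3}\ep^{1/3}$ in higher dimensions. We then construct, in every dimension, one Hamiltonian and one initial datum for which the error has exactly this order for all small $\ep/t$.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the limit as $\ep\to0$ of the viscosity solution of
\begin{equation}\label{uep}
\begin{cases}
u^\ep_t+H\left(\frac t\ep,\frac x\ep,\frac{u^\ep}\ep,Du^\ep\right)=0,&(t,x)\in(0,+\infty)\times\R^N,\\
u^\ep(0,x)=u_0(x),&x\in\R^N,
\end{cases}
\end{equation}
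where $u_0$ is Lipschitz continuous and $H=H(t,x,u,p)$ satisfies:
\begin{itemize}
\item[(H1)] Periodicity: $H$ is $1$-periodic in each of the variables $t,x_1,\dots,x_N,u$;
\item[(H2)] Regularity: $H$ is locally Lipschitz continuous and, almost everywhere,
\[|D_{(t,x)}H|\le C_1(1+|p|),\qquad |D_uH|\le C_1,\qquad |D_pH|\le C_1;\]
\item[(H3)] Coercivity: $\inf_{(t,x,u)}H(t,x,u,p)\to+\infty$ as $|p|\to+\infty$.
\end{itemize}
Earlier results also use the following condition. It holds in our examples, but our estimates do not need it.
\begin{itemize}
\item[(H4)] The function $D_pH\cdot p-H$ is essentially bounded.
\end{itemize}

Imbert and Monneau \cite{im} proposed \eqref{uep} in connection with dislocation dynamics. For $H$ independent of $t$, they proved that $u^\ep$ converges to the solution of
\begin{equation}\label{u0}
\begin{cases}
u^0_t+\Hb(Du^0)=0,&(t,x)\in(0,+\infty)\times\R^N,\\
u^0(0,x)=u_0(x),&x\in\R^N.
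\end{cases}
\end{equation}
Here $-\Hb(p)$ is the long time average speed of the solution with $\ep=1$ and initial datum $p\cdot x$. Barles \cite{b} treated time dependent Hamiltonians under (H4), and the convergence was then quantified as follows.

\begin{thm}[Achdou-Patrizi, \cite{ap}]\label{apthm}
If (H1)-(H4) hold and $u_0\in W^{1,\infty}(\R^N)$, then $|u^\ep-u^0|\le Ce^T\ep^{1/3}$ on $[0,T]\times\R^N$, for all $T>0$ and $\ep\in(0,1)$.
\end{thm}

The exponent $1/3$ goes back to Capuzzo Dolcetta and Ishii \cite{ci}, who studied equations without the variable $u^\ep/\ep$. For convex Hamiltonians the optimal rate is now known to be $O(\ep)$. This was proved by Tran and Yu \cite{ty} for $H(x,p)$, and by Mitake, Ni and Tran \cite{mnt} for superlinear $H(x,u,p)$.

Without convexity, Cooperman \cite{co} found Hamiltonians $H(x,p)$ with an error of order $\ep^{1/2}$. The closest work to ours is \cite{jsty}, which also concerns nonconvex $H(x,p)$ and which we quote from the account in \cite{lwz}. It shows that the optimal rate is $\ep^{1/2}$ for $N=1$, and gives the lower bounds $\ep^{1/3}|\log\ep|^{-4/3}$ for $N=2$ and $\ep^{1/3}$ for $N\ge3$. For general nonconvex Hamiltonians depending on $u^\ep/\ep$, we know of no upper bound better than Theorem \ref{apthm}.

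Two questions therefore remain for \eqref{uep}:
\begin{itemize}
\item Can Theorem \ref{apthm} be improved, in particular for $N=1$, where the optimal exponent is only known to lie between $1/3$ and $1/2$?
\item Is the best upper bound attained, with no logarithmic loss, in every dimension?
\end{itemize}

Theorem \ref{main} answers the first question. The exponent is $2/5$ for $N=1$. In all dimensions, (H4) can be dropped and $e^T$ can be replaced by a power of $T$. As in \cite{im,b,ap}, we regard the graphs of solutions as level sets of a function of $N+1$ variables. The new step is a comparison between correctors with nearby slopes. In dimension one, two solutions which cross once cannot develop more crossings, as in Sturm's theory for parabolic equations \cite{ma}. It follows that the correctors for the slopes $p$ and $p+\delta$ can be chosen at distance $O(\delta\Lambda)$, where $\Lambda$ is the length at which the cone between these slopes covers the torus. Counting lattice points shows that $\Lambda=O(\delta^{-1/2})$ on average. This leads to an error $O(t\delta+\ep\delta^{-3/2})$, and we optimize in $\delta$.

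Theorem \ref{sharp} answers the second question in the affirmative. In particular, the dependence on $u^\ep/\ep$ changes the optimal one dimensional exponent from $1/2$ to $2/5$. The examples are Hamiltonians whose evolution over one period reproduces a monotone discrete system exactly.

Section \ref{sec:rate} contains the statements and the proof of the upper bounds. The examples are constructed in Section \ref{sec:opt}, and the lattice point estimate is proved in the Appendix.

\section{The rate of convergence as $\ep\to0$}\label{sec:rate}
\subsection{The main results}
Set $\gamma_1=2/5$, and $\gamma_N=1/3$ for $N\ge2$.

\begin{thm}\label{main}
Assume (H1)-(H3) and let $u_0$ be $L$-Lipschitz. There is a constant $C$, depending only on $H$ and $L$, such that for all $\ep>0$ and $t\ge0$
\begin{equation}\label{main1}
\sup_{x\in\R^N}|u^\ep(t,x)-u^0(t,x)|\le C\,t^{1-\gamma_N}\ep^{\gamma_N}.
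\end{equation}
For $N=1$, the right hand side can be replaced by $C\sqrt{t\ep}$ if $H$ does not depend on $u$, and by $C\sqrt{t\ep\log(2+t/\ep)}$ if $H$ does not depend on $x$.
\end{thm}

\begin{thm}\label{sharp}
For every $N\ge1$ there are a Hamiltonian satisfying (H1)-(H4), a Lipschitz function $u_0$ and $c>0$ such that
\[u^\ep(t,0)-u^0(t,0)\ge c\,t^{1-\gamma_N}\ep^{\gamma_N}\qquad\text{whenever }0<\ep\le ct.\]
\end{thm}

Since the speed of propagation is finite, $u_0$ can be truncated to a bounded function if $t$ stays in a bounded interval. The Hamiltonians in Theorem \ref{sharp} depend on $t$. The next result shows that the rate $\ep^{2/5}$ cannot be improved in the setting of \cite{im} either, and that the logarithm in Theorem \ref{main} is necessary.

\begin{thm}\label{auto}
Let $N=1$ and $u_0(x)=|x|$, and write $e(\ep)=u^\ep(1,0)-u^0(1,0)$.
\begin{itemize}
\item[(i)] For every positive function $\omega$ with $\omega(0^+)=0$, there is $H(x,u,p)$ satisfying (H1)-(H4) such that $\limsup_{\ep\to0}e(\ep)/(\omega(\ep)\ep^{2/5})=+\infty$.
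\item[(ii)] There is $H(u,p)$ satisfying (H1)-(H4) with $\limsup_{\ep\to0}e(\ep)/\sqrt{\ep|\log\ep|}>0$.
\end{itemize}
\end{thm}

We do not know whether a single time independent Hamiltonian can attain the order $\ep^{\gamma_N}$ when $N\le2$.

\subsection{Preliminary results}
We may assume that $L$ is a positive integer. The function $u(t,x)=\ep^{-1}u^\ep(\ep t,\ep x)$ solves
\begin{equation}\label{micro}
u_t+H(t,x,u,Du)=0,\qquad u(0,\cdot)=g,
\end{equation}
where $g(x)=\ep^{-1}u_0(\ep x)$ is $L$-Lipschitz. Likewise, $\ub(t,x)=\ep^{-1}u^0(\ep t,\ep x)$ solves \eqref{u0} with datum $g$. We have to estimate $u-\ub$.

All sub and supersolutions below are Lipschitz continuous on the strips $[0,T]\times\R^N$. We use two classical consequences of (H1)-(H2), see \cite{bc,bb}; note that the change of unknown $e^{-C_1t}u$ makes the Hamiltonian nondecreasing in $u$. First, \eqref{micro} has a unique solution, whose Lipschitz constant on $[0,T]\times\R^N$ is bounded in terms of $H$, $T$ and the Lipschitz constant of $g$. Second, if $v$ is a subsolution and $w$ a supersolution, then
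\begin{equation}\label{cone}
v(0,\cdot)\le w(0,\cdot)\text{ on }\overline B(x_0,C_1t)\quad\Longrightarrow\quad v(t,x_0)\le w(t,x_0).
\end{equation}

Let $\cU$ be the set of Lipschitz functions $U(x,y)$ on $\R^N\times\R$ such that $U_y\le-a$ almost everywhere for some $a>0$. For $U\in\cU$, the level sets $\{U=c\}$ are the graphs of equi-Lipschitz functions $g^c$, and $(g^c-g^{c'})/(c'-c)$ lies between two positive constants. Let $w^c$ be the solution of \eqref{micro} with datum $g^c$. For $b\ge0$, $w^c+be^{-C_1t}$ is a subsolution and $w^c+be^{C_1t}$ is a supersolution. Hence the functions $w^c(1,\cdot)$ have the same two properties, and their graphs are the level sets of a function $SU\in\cU$. By periodicity in time, $\{S^nU=c\}$ is the graph of $w^c(n,\cdot)$.

Let $\Gamma\supset\Z^{N+1}$ be the group of translations of $(x,u)$ which leave $H$ invariant. The operator $S$ has the following properties.
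\begin{itemize}
\item[(S1)] It commutes with the addition of real constants and with the translations in $\Gamma$.
\item[(S2)] If $U\le U'$ on $\overline B(x_0,C_1n)\times\R$, then $S^nU(x_0,\cdot)\le S^nU'(x_0,\cdot)$.
\item[(S3)] If $U=g(x)-y$, then $S^nU(x,u(n,x))=0$ and $|S^nU(x,y)-u(n,x)+y|\le1$.
\end{itemize}
Indeed, (S1) is clear, (S2) follows from \eqref{cone}, and (S3) holds because $w^k=u-k$ for $k\in\Z$.

Let $\cP$ be the set of $\Gamma$-periodic functions $V$ such that $V-y\in\cU$. It is convex, contains $0$, and is stable under $\max$, $\min$ and the addition of constants. For $p\in\R^N$ and $V\in\cP$ put
\[\widetilde T_pV=S(p\cdot x-y+V)-(p\cdot x-y).\]
The operator $\widetilde T_p$ maps $\cP$ into itself, preserves order and commutes with constants. It is therefore nonexpansive for the supremum norm $\|\cdot\|$.

\begin{lem}\label{basic}
There are a function $\Hb:\R^N\to\R$ and a constant $K=K(H,L)>0$ such that, with $T_pV:=\widetilde T_pV+\Hb(p)$:
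\begin{itemize}
\item[(i)] $|u(t,x)-u(s,x)|\le K$ if $|t-s|\le1$ and $g$ is $L$-Lipschitz;
\item[(ii)] $\|T_p^n0\|\le K$ for $|p|\le L$ and $n\ge0$;
\item[(iii)] $\min(T_p^nV-V)\le0\le\max(T_p^nV-V)$ for $V\in\cP$ and $n\ge0$;
\item[(iv)] $\Hb$ is $C_1$-Lipschitz and $\|T_pV-T_qV\|\le2C_1|p-q|$ for $V\in\cP$.
\end{itemize}
\end{lem}

\begin{proof}
Choose an integer $B\ge1$ such that $H\ge-B$ everywhere and $H\le B$ for $|p|\le L$. Then $u_t\le B$ and $u(1,\cdot)\ge g-B$. By (H1) and comparison, $u(t+1,\cdot)\ge u(t,\cdot)-B$ for all $t\ge0$. These inequalities give (i) with the constant $2B$.

Now take $g=p\cdot x$ with $|p|\le L$. For $n\ge1$ set
\[w(x)=\max_{|s-n|\le1}\{u(s,x)-3B(s-n)^2\}.\]
Then $0\le w-u(n,\cdot)\le2B$, and every maximizer $s$ satisfies $|s-n|<1$. If a test function $\psi$ touches $w$ from above at $x$, the equation gives $H(s,x,u(s,x),D\psi(x))\le6B$. By (H3), $w$ has a Lipschitz constant depending only on $H$ and $L$. Moreover, comparison with integer translates gives $|u(n,x+k)-u(n,x)-p\cdot k|\le1$ for $k\in\Z^N$. Thus the oscillation of $u(n,x)-p\cdot x$ is bounded independently of $n$, and (S3) yields $\osc\widetilde T_p^n0\le K$.

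The sequence $\max\widetilde T_p^n0$ is subadditive and $\min\widetilde T_p^n0$ is superadditive. After division by $n$ they have a common limit $-\Hb(p)$, and
\[\min\widetilde T_p^n0\le-n\Hb(p)\le\max\widetilde T_p^n0.\]
This proves (ii), and it defines $\Hb$ everywhere since $L$ is arbitrary.

If $T_p^nV\ge V+c$ with $c>0$, then $T_p^{kn}V\ge V+kc$ for all $k$. This contradicts (ii) and nonexpansiveness. The other half of (iii) is symmetric. Finally, (S1) and (S2) give $\|\widetilde T_p^nV-\widetilde T_q^nV\|\le C_1n|p-q|$, which implies (iv).
\end{proof}

By (ii) and (S3), the solution with datum $p\cdot x$, $|p|\le L$, satisfies
\begin{equation}\label{linear}
|u(n,x)-p\cdot x+n\Hb(p)|\le K+1.
\end{equation}
So $\Hb$ is the effective Hamiltonian of \cite{im,b,ap}. By (iv), \eqref{cone} also holds for \eqref{u0}.

The next lemma is a discrete time form of the doubling of variables with approximate correctors used in \cite{ci}.

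\begin{lem}\label{iter}
Let $\tau\ge1$ be an integer. Let $\phi\in C^1(\R^N)$ have a $\kappa$-Lipschitz gradient and satisfy $\phi(\xi)\ge L|\xi|$. Let $(W_\xi)_{\xi\in\R^N}$ be a family in $\cP$ such that
\[\|W_\xi\|\le A,\qquad\|W_\xi-W_{\xi'}\|\le b|\xi-\xi'|,\qquad T^\tau_{D\phi(\xi)}W_\xi\le W_\xi+e.\]
Put $E=e+2C_1\tau b+2C_1^2\tau^2\kappa$. Then, for all integers $k\ge0$,
\[u(k\tau,x)-\ub(k\tau,x)\le\phi(0)+2A+kE.\]
\end{lem}

\begin{proof}
Let $U_k=S^{k\tau}(g-y)$. We prove by induction that, for all $x,y,z$,
\begin{equation}\label{ind}
U_k(x,y)\le\ub(k\tau,z)-y+\phi(x-z)+W_{x-z}(x,y)+A+kE.
\end{equation}
The choice $z=x$, $y=u(k\tau,x)$ then gives the lemma. For $k=0$, \eqref{ind} holds because $g$ is $L$-Lipschitz.

Assume \eqref{ind} for $k$. Fix $x_0,z_0$ and put $\xi_0=x_0-z_0$, $p=D\phi(\xi_0)$. Let $z_1$ minimize $\ub(k\tau,z)-p\cdot z$ on $\overline B(z_0,C_1\tau)$. Comparison with an affine solution gives
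\[\ub(k\tau,z_1)+p\cdot(z_0-z_1)\le\ub((k+1)\tau,z_0)+\tau\Hb(p).\]
If $|x-x_0|\le C_1\tau$, then $|x-z_1-\xi_0|\le2C_1\tau$. For such $x$, we use \eqref{ind} with $z=z_1$ and expand $\phi$ at $\xi_0$ to get
\begin{align*}
U_k(x,y)\le{}&p\cdot(x-x_0)-y+W_{\xi_0}(x,y)+\tau\Hb(p)-e\\
&+\ub((k+1)\tau,z_0)+\phi(\xi_0)+A+(k+1)E.
\end{align*}
We also have $S^\tau(p\cdot x-y+W_{\xi_0})\le p\cdot x-y+W_{\xi_0}+e-\tau\Hb(p)$. By (S1) and (S2), \eqref{ind} holds for $k+1$ at $(x_0,y,z_0)$.
\end{proof}

To construct approximate correctors we shall use a discounted iteration.

\begin{lem}\label{fix}
Let $V\in\cP$, $A>0$ and an integer $M\ge2$ be such that $\|T_p^nV-V\|\le A$ for $0\le n\le M$. Then there is $V'\in\cP$ with $\|V'-V\|\le3A$ and $\|T_pV'-V'\|\le7A/M$.
\end{lem}

\begin{proof}
Set $\overline V=3A+\min_{0\le n\le M}(T_p^nV-nA/M)$, so that $V+A\le\overline V\le V+3A$. The term $n=0$ can be omitted from the minimum, since it is not smaller than the term $n=M$. Hence $T_p\overline V\le\overline V+A/M$.

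The map $F(W)=(1-1/M)T_pW+V/M$ is an order preserving contraction of $\cP$, and $F(\overline V)\le\overline V$. So $W_k=F^k(V)$ satisfies $W_k\le\overline V\le V+3A$. Symmetrically, $W_k\ge V-3A$. Finally,
\[(1-1/M)(T_pW_k-W_k)=W_{k+1}-W_k+(W_k-V)/M\]
and $\|W_{k+1}-W_k\|\to0$. We take $V'=W_k$ with $k$ large.
\end{proof}

\subsection{Nearby slopes in dimension one}
In this subsection $N=1$.

\begin{lem}\label{sturm}
Let $v,w$ be solutions of the equation in \eqref{micro} such that $(w-v)(0,x)$ has the sign of $x-\xi$ for some $\xi\in\R$. If $(w-v)(t,x)<0<(w-v)(t,x')$, then $x<x'$.
\end{lem}

\begin{proof}
We may assume $t>0$. Let $O$ be the connected component of $(t,x')$ in the subset $\{w>v\}$ of $[0,t]\times\R$. The function equal to $w$ on $O$ and to $v$ elsewhere is Lipschitz. It is a subsolution, because a test function touching it from above outside $O$ also touches $v$ from above. By comparison with $v$, the set $O$ must meet the initial line.

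Thus a path in $\{w>v\}$ joins $(t,x')$ to a point of $\{0\}\times(\xi,+\infty)$. Likewise, a path in $\{w<v\}$ joins $(t,x)$ to a point of $\{0\}\times(-\infty,\xi)$. These paths lie in the strip and are disjoint, which forces $x<x'$.
\end{proof}

For $p<q$, we call $\Lambda$ a \emph{covering length} of $(p,q)$ if the translates by $\Gamma$ of the triangle
\[\Delta=\{(s,r):\ 0<s<\Lambda,\ ps<r<qs\}\]
cover $\R^2$. The following estimate is the key to the improved rate. Its point is that it does not depend on $n$ or $V$.

\begin{prop}\label{key}
If $\Lambda$ is a covering length of $(p,q)$, then
\[\osc(T_q^nV-T_p^nV)\le(q-p)\Lambda\qquad\text{for all }V\in\cP,\ n\ge0.\]
\end{prop}

\begin{proof}
Let $P=S^n(px-y+V)$ and $Q=S^n(qx-y+V)$. Up to a constant, $T_q^nV-T_p^nV$ is the $\Gamma$-periodic function $D=Q-P-(q-p)x$. Given $X=(x,y)$ and $X'=(x',y')$, define $(s,r)$ by
\[P(X')-P(X)=ps-r,\qquad Q(X')-Q(X)=qs-r.\]
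Adding an element of $\Gamma$ to $X'$ adds the same element to $(s,r)$ and does not change $D(X')$. So we may assume $(s,r)\in\Delta$. We can then choose $a,b$ with
\[P(X')<a<P(X),\qquad Q(X)<b<Q(X').\]
Let $v$ and $w$ be the solutions whose initial graphs are $\{px-y+V=a\}$ and $\{qx-y+V=b\}$. At time $0$ and at a point $z$, the difference $w-v$ has the sign of $(q-p)z+a-b$. At time $n$ we have
\[w(n,x)<y<v(n,x),\qquad v(n,x')<y'<w(n,x').\]
By Lemma \ref{sturm}, $x<x'$. Therefore $D(X')-D(X)=(q-p)(s-(x'-x))<(q-p)\Lambda$.
\end{proof}

\begin{lem}\label{count}
Let $m$ be an odd prime. The intervals $(j/m,(j+1)/m)$, $-Lm\le j<Lm$, have covering lengths $\Lambda_j\ge1$ whose sum $\Sigma$ is at most $Cm^{3/2}$, with $C=C(L)$. One can obtain $\Sigma\le Cm$ if $H$ does not depend on $u$, and $\Sigma\le Cm\log m$ if $H$ does not depend on $x$.
\end{lem}

The proof is postponed to the Appendix.

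\subsection{Proof of Theorem \ref{main}}
For $t\le1$ we have $|u-\ub|\le|u-g|+|\ub-g|\le Ct$, which is enough. From now on $t\ge1$.

Any upper bound for $u-\ub$ deduced from the preceding results also holds for $\ub-u$. Indeed, $-u$ solves \eqref{micro} with the Hamiltonian $-H(t,x,-u,-p)$. This Hamiltonian satisfies (H1), (H2) and the conclusions of Lemma \ref{basic}, with effective Hamiltonian $-\Hb(-p)$. Assumption (H3) was used only in that lemma.

\medskip
\noindent\emph{The case $N\ge2$.} We apply Lemma \ref{iter} with $W_\xi=0$, $e=K$, $\phi(\xi)=L(\tau^4+|\xi|^2)^{1/2}$ and $\kappa=L/\tau^2$. This gives $|u-\ub|(k\tau,x)\le C(\tau^2+k)$. Take $\tau=\lceil t^{1/3}\rceil$ and $k=\fl{t/\tau}$. By Lemma \ref{basic}(i) and the bound $|\ub_t|\le C$, the difference $u-\ub$ changes by at most $C\tau$ between the times $k\tau$ and $t$. Hence $|u-\ub|(t,x)\le Ct^{2/3}$, which is \eqref{main1} after scaling.

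\medskip
\noindent\emph{The case $N=1$.} Let $m$ be an odd prime, $\delta=1/m$, $J=Lm$ and $p_j=j\delta$. Let $\Lambda_j$ and $\Sigma$ be given by Lemma \ref{count}.

\medskip
{\bf Claim 1:} There are $V_{-J},\dots,V_J\in\cP$ such that
\[\|T_{p_j}V_j-V_j\|\le\delta,\qquad\|V_{-J}\|\le3K,\qquad\|V_{j+1}-V_j\|\le6\delta\Lambda_j.\]

We show by induction on $k$ that, for every $\eta>0$, there are $V_{-J},\dots,V_k$ satisfying these conditions with $\eta$ in place of $\delta$ in the first one. For $k=-J$, apply Lemma \ref{fix} with $V=0$, $A=K$ and $M$ large.

To pass from $k$ to $k+1$, let $\eta>0$ and $A=2\delta\Lambda_k$, and fix an integer $M\ge\max\{2,7A/\eta\}$. Use the induction hypothesis with the tolerance $\min\{\eta,A/(4M)\}$. For $n\le M$ we get $\|T_{p_k}^nV_k-V_k\|\le A/4$. By Proposition \ref{key},
\[\osc(T^n_{p_{k+1}}V_k-V_k)\le\delta\Lambda_k+A/2=A.\]
Lemma \ref{basic}(iii) then gives $\|T^n_{p_{k+1}}V_k-V_k\|\le A$ for $n\le M$, and Lemma \ref{fix} provides $V_{k+1}$.

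\medskip
{\bf Claim 2:} For all integers $n\ge0$, $|u-\ub|(n,x)\le C(\Sigma+n\delta)$.

Define $\xi_{-J}<\dots<\xi_J$ by $\xi_0=0$ and $\xi_{j+1}-\xi_j=\Lambda_j$. Let $\phi'$ be the piecewise affine interpolation of the values $\phi'(\xi_j)=p_j$, extended by constants, and let $\phi(0)=L\Sigma$. Then $\phi'$ is $\delta$-Lipschitz and $\phi(\xi)\ge L\Sigma+L(|\xi|-\Sigma)^+\ge L|\xi|$. For $\xi\in[\xi_j,\xi_{j+1}]$ put
\[W_\xi=\min\{V_j+6\delta(\xi-\xi_j),\ V_{j+1}+6\delta(\xi_{j+1}-\xi)\}.\]
By Claim 1, $W_{\xi_j}=V_j$. We set $W_\xi=V_J$ for $\xi>\xi_J$ and $W_\xi=V_{-J}$ for $\xi<\xi_{-J}$. The map $\xi\mapsto W_\xi$ is $6\delta$-Lipschitz, and $\|W_\xi\|\le3K+6\delta\Sigma$.

Let $e=(1+2C_1)\delta$. If $\xi\in[\xi_j,\xi_{j+1}]$, Lemma \ref{basic}(iv) gives $T_{\phi'(\xi)}V_i\le V_i+e$ for $i=j,j+1$. Since $T_{\phi'(\xi)}$ preserves order, $T_{\phi'(\xi)}W_\xi\le W_\xi+e$. This also holds outside $[\xi_{-J},\xi_J]$. Lemma \ref{iter} with $\tau=1$ proves the claim.

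\medskip
By Claim 2 and Lemma \ref{basic}(i), $|u-\ub|(t,x)\le C(m^{3/2}+t/m)$. By Bertrand's postulate we can take $m$ comparable to $t^{2/5}$. This gives the bound $Ct^{3/5}$, which is \eqref{main1} after scaling. In the two special cases we use the other bounds on $\Sigma$, with $m$ comparable to $t^{1/2}$ and to $(t/\log(2+t))^{1/2}$ respectively. \qed

\section{Optimality of the rates}\label{sec:opt}
To prove Theorem \ref{sharp}, it suffices to find $H$ and a convex, positively homogeneous $g$ such that the solution of \eqref{micro} satisfies
\begin{equation}\label{goal}
u(n,0)\ge cn^{1-\gamma_N}\text{ for all large integers }n,\qquad\text{while }\Hb\ge0\text{ on }\partial g(0).
\end{equation}
Indeed, take $u_0=g$. Then $g$ is a stationary supersolution of \eqref{u0}, so $u^0(t,0)\le0$. On the other hand $u^\ep(t,0)=\ep u(t/\ep,0)$, and Lemma \ref{basic}(i) takes care of noninteger times. We only need to treat $N\le2$: for $N>2$ we add $|(p_3,\dots,p_N)|$ to the two dimensional Hamiltonian.

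\subsection{Hamiltonians with a prescribed period map}
Each of the following \emph{elementary operations} on Lipschitz functions is the solution map, from time $s=0$ to time $s=1$, for the indicated Hamiltonian. For (d) and (e) this is the Hopf-Lax formula.
\begin{itemize}
\item[(a)] $g\mapsto g+a$, with $a$ Lipschitz and $\Z^N$-periodic. The Hamiltonian is $-a(x)$.
\item[(b)] $g\mapsto\Phi\circ g$, with $\Phi$ increasing and bi-Lipschitz, and $\Phi(y+1)=\Phi(y)+1$. The Hamiltonian is $(\mathrm{id}-\Phi)(\Phi_s^{-1}(u))$, where $\Phi_s=(1-s)\mathrm{id}+s\Phi$.
\item[(c)] Composition with a shear, $g\mapsto g(x+a(x_k)e_l)$, with $k\ne l$ and $a$ Lipschitz and $1$-periodic. The Hamiltonian is $-a(x_k)p_l$.
\item[(d)] $g\mapsto\max_{r\in I}g(x+re)$, with $I$ a compact interval and $e\in\R^N$. The Hamiltonian is $-\max_{r\in I}r\,e\cdot p$. The same holds with $\min$ in place of $\max$.
\item[(e)] $g\mapsto\min_{|\xi|\le6}\{g(x+\xi)+2|\xi|\}$. The Hamiltonian is $6(|p|-2)^+$.
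\end{itemize}
These operations preserve order, and they commute with integer translations and with the addition of integers. Hence they preserve the class $\cK$ of Lipschitz functions such that $|g(x+e_l)-g(x)|\le1$ for all $x$ and $l$.

For $g\in\cK$ the constraint $|\xi|\le6$ in (e) is irrelevant. Indeed, let $|\xi|>6$ and take $k\in\Z^N$ with $|\xi-k|\le1$. Then $\xi-k$ is a better competitor than $\xi$, because $2|\xi|-\sqrt2(|\xi|+1)>2$. In particular, the result of (e) is $2$-Lipschitz. Moreover, let $\cX$ be a nonempty closed periodic set and let $g\in\cK$ be $M$-Lipschitz. Adding $(M+2)\dist(\cdot,\cX)$ and applying (e) produces
\[E_\cX g(x)=\inf_{x'\in\cX}\{g(x')+2|x-x'|\}.\]

\begin{lem}\label{emul}
Let $\cM$ be a finite composition of elementary operations, the last of which is (e). There is $H$ satisfying (H1)-(H4) such that $u(n,\cdot)=\cM^ng$ for all $n$ and all $2$-Lipschitz $g\in\cK$.
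\end{lem}

\begin{proof}
Let $H_1,\dots,H_k$ be the Hamiltonians of the operations. Take successive disjoint closed subintervals of $(0,1)$. Let $\chi_l$ be a smooth function which passes from $0$ to $1$ on the $l$-th subinterval, with $\chi_l'>0$ in its interior and $\chi_l'=0$ elsewhere. The Hamiltonian
\[H_0(t,x,u,p)=\sum_l\chi_l'(t)H_l(\chi_l(t),x,u,p),\]
extended periodically in $t$, satisfies (H1)-(H2) and has period map $\cM$. The solutions under consideration are $2$-Lipschitz in $x$ at integer times. So they are $R$-Lipschitz in $x$ at all times, for a fixed $R$. Let $\pi$ be the projection onto $\overline B(0,R)$. These functions are also solutions for $H=H_0(t,x,u,\pi(p))+(|p|-R)^+$, which satisfies (H1)-(H4).
\end{proof}

Since the input of $\cM$ is $2$-Lipschitz, the input of each operation has a Lipschitz constant determined by the preceding operations. The large constants in the constructions below can therefore be fixed once and for all.

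\subsection{First case: $N=1$}
The discrete system is modeled on a Frenkel-Kontorova chain with a piecewise quadratic potential, cf.\ \cite{au}. Its threshold is tuned so that all discretized straight lines are at rest, while the corners of a discretized convex curve move. The criterion \eqref{corner} below is related to Markoff's characterization of balanced words, see \cite{re}.

For a sequence $v=(v_i)_{i\in\Z}$ of at most linear growth, let
\[(\cA v)_i=\tfrac14(v_{i-1}+2v_i+v_{i+1}),\qquad\cG v=\tfrac9{10}\sum_{n\ge0}10^{-n}\cA^{n+1}v.\]
The operator $\cG$ is the convolution with a symmetric probability kernel $(G_j)$. We have $0<G_0\le1/2$, and the term $n=j-1$ shows that $G_j\ge9\cdot40^{-j}$ for $j\ge1$. Put $\theta=\sum_{j\ge1}G_j\in[1/4,1/2)$.

Let $\Phi$ be the continuous function with $\Phi(s+1)=\Phi(s)+1$ which equals $s/10$ on $[-1/2,\theta]$ and is affine on $[\theta,1/2]$. Then
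\begin{equation}\label{Phi}
\Phi(s)\ge\tfrac s{10}+\min\{3(s-\theta)^+,\tfrac9{10}\}\qquad\text{for }s\ge-\tfrac12.
\end{equation}
For $g\in\cK$, the maximum of $E_\Z g$ on $[i,i+1]$ is $\frac12(g(i)+g(i+1))+1$. Let $\cM$ consist of the following operations, in this order:
\[E_\Z,\quad g\mapsto\max_{[x,x+1]}g-1,\quad E_\Z,\quad g\mapsto\max_{[x-1,x]}g-1,\quad g\mapsto\Phi\circ g,\quad E_\Z.\]
For the Hamiltonian of Lemma \ref{emul}, the values $v_i^n=u(n,i)$ satisfy
\begin{equation}\label{chain}
v^{n+1}=\Phi(\cA v^n).
\end{equation}

A \emph{staircase} is an integer sequence $m$ with increments in $\{0,1\}$. For a staircase, put $\widehat m=m+\frac1{10}(\cG m-m)$. Since $|\cA^nm-m|\le n/4$, we have
\[\cA\widehat m=\cG m,\qquad|\cG m-m|\le\tfrac5{18},\qquad|\widehat m-m|\le\tfrac1{36}.\]
Note also that
\begin{equation}\label{second}
(\cG m-m)_i=\sum_{j\ge1}G_j\,(m_{i+j}+m_{i-j}-2m_i).
\end{equation}

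{\bf Claim 1:} $\Hb\ge0$ on $[0,1]$.

Let $m_i=\fl{pi}$ with $p\in[0,1]$. The second differences in \eqref{second} belong to $\{-1,0,1\}$, so $|\cG m-m|\le\theta$. Thus $\widehat m$ is a fixed point of \eqref{chain}. For $g=px$ we deduce $v^n\le\widehat m+2$, and \eqref{linear} gives the claim.

\medskip
{\bf Claim 2:} Let $m$ be a staircase and let $(v^n)$ solve \eqref{chain} with $v^0\ge m-1/6$. Then $v^n\ge m-1/6$ for all $n$. Suppose in addition that, at a site $i$,
\begin{equation}\label{corner}
m_{i+j}+m_{i-j}-2m_i\ge1\text{ for all }j\ge1,\text{ with strict inequality for some }j\le J.
\end{equation}
Then $v_i^n\ge(m_i+1)-1/6$ for all $n\ge13J$.

If $v^n\ge\widehat m-\zeta$ with $0\le\zeta\le2/9$, then $\cA v^n-m\ge\cG m-m-\zeta\ge-1/2$, and \eqref{Phi} gives $v^{n+1}\ge\widehat m-\zeta/10$. Hence $v^n\ge\widehat m-\frac7{36}10^{-n}$, which proves the first assertion.

Now set $\zeta=40^{-J}$. For $n\ge2J$ we have $v^n\ge\widehat m-\zeta$. With $s_n=v_i^n-\widehat m_i+\zeta\ge0$, this implies
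\[(\cA v^n-m)_i\ge(\cG m-m)_i-\zeta+s_n/2.\]
By \eqref{second} and \eqref{corner}, $(\cG m-m)_i\ge\theta+9\zeta$. So \eqref{Phi} gives $s_{n+1}\ge\min\{\zeta+\frac32s_n,\frac9{10}\}$. Since $(3/2)^{10}>40$, we get $s_n\ge9/10$ for $n\ge13J$. Then $v_i^n\ge m_i+\frac9{10}-\frac1{36}-\frac1{40}>m_i+\frac56$.

\medskip
{\bf Claim 3:} Let $g=x^+$ and let $Q\ge2$ be an even integer. Then $v_0^n\ge Q^3/32-2$ for all $n\ge26Q^5$.

Put $\eta=1/(8Q)$ and $\delta=1/(2Q^2)$. Call $p\in[1/4,3/4]$ \emph{good} if $\dist(jp,\Z)\ge\eta$ for $1\le j\le Q$. The good slopes form a closed set of measure at least $1/2-2\eta Q=1/4$. So there are $Q^2/2$ good slopes at mutual distances at least $\delta$.

Let $f$ be a convex piecewise affine function which has one edge of horizontal length $Q/2$ for each of these slopes, and two unbounded edges of slopes $0$ and $1$. Translate its graph so that the unbounded edges lie on the graph of $x^+$. The bounded edges have total horizontal length $Q^3/4$ and slopes in $[1/4,3/4]$, so $f(0)\ge Q^3/32$. Consider the property
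\[\Pi(a,n):\qquad v_i^k\ge\fl{f(i)+a}-1/6\quad\text{for all }i\in\Z,\ k\ge n.\]
By Claim 2, $v_i^k\ge i^+-1/6$ for all $k$. Since $f-f(0)\le x^+$, the property $\Pi(-f(0),0)$ holds. We show that
\begin{equation}\label{round}
\Pi(a,n)\text{ and }a+\eta\le0\quad\Longrightarrow\quad\Pi(a+\eta,n+104Q).
\end{equation}
Applying \eqref{round} $Q^4/4$ times will prove the claim.

Let $m$ be the staircase $\fl{f+a}$. Only the sites $i$ with $h:=\fl{f(i)+a+\eta}=m_i+1$ need to be examined. If $i$ belongs to an unbounded edge, then $h\le i^+$ and there is nothing to prove. Otherwise $i$ belongs to an edge with a good slope $p$. We have $f(i)+a\ge h-\eta$ and $\delta Q/2=2\eta$. Hence, by convexity,
\[f(i\pm j)+a\ge\begin{cases}h\pm jp-\eta,&1\le j\le Q,\\ h\pm jp+\eta,&j>Q.\end{cases}\]
Because $p$ is good, it follows that $m_{i\pm j}\ge h+\fl{\pm jp}$ for all $j\ge1$. Thus $m_{i+j}+m_{i-j}\ge2h-1=2m_i+1$.

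By Dirichlet's theorem there are integers $1\le j\le8Q$ and $b$ with $|jp-b|<\eta$. As $p$ is good, $j>Q$. Then $m_{i\pm j}\ge h\pm b$, so $m_{i+j}+m_{i-j}\ge2m_i+2$. Thus \eqref{corner} holds with $J=8Q$, and Claim 2 gives \eqref{round}.

\medskip
Claims 1 and 3 prove \eqref{goal} for $N=1$. \qed

\subsection{Second case: $N=2$}
The discrete system is now a variant of the game of Kohn and Serfaty \cite{ks}. One player proposes a discretized straight line, and the other walks along it in the direction of his choice. The line is stored in the digits of $x_2$. Changing it costs very little, but the dependence on $u$ amplifies this cost to one unit.

Let $\Omega$ be the set of $w\in\{2,3\}^\Z$ for which there is $\rho\in[2,3]$ with
\[|w_k+\dots+w_{l-1}-(l-k)\rho|\le1\qquad\text{for all }k<l.\]
It is compact and invariant under the shift $(\sigma w)_k=w_{k+1}$ and its inverse. Define $d_k(w)$, $k\in\Z$, by $d_0=0$ and $d_{k+1}-d_k=w_k$. Then $|d_k(w)-k\rho|\le1$.

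Let $\nu(k)=2k+3$ for $k\ge0$ and $\nu(k)=2|k|+2$ for $k<0$, and put
\[z(w)=\sum_{k\in\Z}(w_k-2)3^{-\nu(k)}\in[0,1/18].\]
If $w\ne w'$ and $\nu_0=\min\{\nu(k):w_k\ne w_k'\}$, then
\begin{equation}\label{digits}
3^{-\nu_0}\le2|z(w)-z(w')|\le3^{1-\nu_0}.
\end{equation}
Consequently $z(\sigma^{\pm1}w)$ and $d_{\pm1}(w)$ are Lipschitz functions of $z(w)$.

Let $\cX=\Z\times(z(\Omega)+\Z)$ and $e=(1/4,1/4)$. Below, $X=(i,z(w))$ with $i\in\Z$, and $\al$ ranges over $\{-1,0,1\}$. The map $\cM$ consists of four steps.

\smallskip
(1) Add $M\dist(x_1,\Z)$ and take $\min_{|r|\le1}g(x+re)$. For $M$ large, the new value at $X+\al e$ is the old value at $X$.

(2) Compose with a map which sends $X+\al e$ to $(i+d_\al(w),z(\sigma^\al w))+\al e$. With $z=z(w)$ and $z'=z(\sigma^\al w)$, such a map is given by the three shears
\[(i+\tfrac\al4,z+\tfrac\al4)\mapsto(i+z+\tfrac\al4,z+\tfrac\al4)\mapsto(i+z+\tfrac\al4,z'+\tfrac\al4)\mapsto(i+d_\al(w)+\tfrac\al4,z'+\tfrac\al4).\]
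In each of them the displacement is a Lipschitz function of the unchanged coordinate, prescribed on the three disjoint compact subsets $z(\Omega)+\al/4$ of $\R/\Z$. It therefore extends to a periodic Lipschitz function. This use of shears is Klee's extension trick \cite{kl}.

(3) Add $a(x_1)-M'\dist(x_1,\frac14\Z)$, where $a$ is $1$-periodic and Lipschitz with $a(\al/4)=-\al$, and take $\max_{|r|\le1}g(x+re)$. For $M'$ large, the maximum at $X$ is attained at one of the points $X+\al e$.

(4) Apply $\Phi(y)=y+\frac12\dist(y,\Z)$, and then $E_\cX$.

\smallskip
Let $H$ be given by Lemma \ref{emul}. Our data do not depend on $x_2$, so the solutions are $1$-periodic in $x_2$. The values $v^n(i,w)=u(n,i,z(w))$ satisfy
\begin{equation}\label{game}
\begin{split}
v^{n+1}(i,w)&=\inf_{w'\in\Omega}\big\{\Phi(\cD v^n(i,w'))+2|z(w)-z(w')|\big\},\\
\cD v(i,w)&=\max_\al\{v(i+d_\al(w),\sigma^\al w)-\al\}.
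\end{split}
\end{equation}
The other points of $\cX$ do not lower the infimum, because $E_\cX$ is applied to a function in $\cK$ and $|z(w)-z(w')|\le1/18$. Let $b^n(i)=\inf_wv^n(i,w)$. The choice $\al=0$ shows that
\begin{equation}\label{ampl}
b^{n+1}\ge\Phi(b^n)\ge b^n.
\end{equation}

{\bf Claim 1:} $\Hb(p,0)\ge0$ for $p\in[1/3,1/2]$.

Let $g=px_1$, and take $w\in\Omega$ with $d_k(w)=\fl{k/p}$. Since $\Phi$ fixes the integers, \eqref{game} gives by induction $v^n(d_k(w),\sigma^kw)\le k$ for all $n$ and $k$. We conclude by \eqref{linear}.

\medskip
{\bf Claim 2:} Let $g=\max\{x_1/3,x_1/2\}$ and let $j\ge36$ be an integer. Then $b^n(0)\ge j^2/192-2$ for all $n\ge Cj^3$.

Let $P(x)=\frac5{12}x+\frac{x^2}{4j^2}$ for $|x|\le j^2/6$, extended affinely with the slopes $1/3$ and $1/2$. Then $P\le g$ everywhere, and $P\le g-j^2/192$ for $|x|\ge j^2/12$. Let $f=P+a$ with $a+1/2\le j^2/192$. It suffices to prove
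\begin{equation}\label{round2}
b^n\ge\fl f-\tfrac12\quad\Longrightarrow\quad b^{n+Cj}\ge\fl{f+\tfrac12}-\tfrac12,
\end{equation}
since we can then apply \eqref{round2} $\fl{j^2/96}$ times, starting from $a=0$.

As $b^n\ge g$, only the sites with $|i|\le j^2/12$ and $f(i)\ge h+1/2$, where $h=\fl{f(i)}$, need to be examined. Fix such a site and put $\zeta=3^{-2j-3}$. By \eqref{ampl}, there is $n_1\le n+Cj$ such that $b^{n_1}\ge\fl f-\zeta/2$ at all sites.

Let $w\in\Omega$, with parameter $\rho$. Choose $\al=\pm1$ such that $\al(\rho P'(i)-1)\ge0$, and set $i_k=i+d_{\al k}(w)$. Since $f$ is $\frac12$-Lipschitz, $\rho\ge2$ and $3j\le j^2/12$, we have for $0\le k\le j$
\[f(i_k)\ge f(i+\al k\rho)-\tfrac12\ge h+\al k+k^2/j^2.\]
Thus
\begin{equation}\label{path}
b^{n_1}(i_k)\ge h+\al k-\zeta/2,\qquad b^{n_1}(i_j)\ge h+\al j+1-\zeta/2.
\end{equation}
Let $\Omega_k$ be the set of words in $\Omega$ which agree with $\sigma^{\al k}w$ at the indices $|l|\le j-k$. We prove by downward induction on $k$ that
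\[v^{n_1+j-k}(i_k,\widetilde w)\ge h+\al k+\zeta/2\qquad\text{for all }\widetilde w\in\Omega_k.\]
For $k=j$ this follows from \eqref{path}. Let $k<j$, and consider a competitor $w'$ in \eqref{game}.
\begin{itemize}
\item If $w'\notin\Omega_k$, then $2|z(\widetilde w)-z(w')|\ge\zeta$ by \eqref{digits}. The bound follows from \eqref{ampl} and \eqref{path}.
\item If $w'\in\Omega_k$, then $i_k+d_\al(w')=i_{k+1}$ and $\sigma^\al w'\in\Omega_{k+1}$. The bound follows from the induction hypothesis and $\Phi(y)\ge y$.
\end{itemize}
Taking $k=0$ and recalling that $w$ was arbitrary, we get $b^{n_1+j}(i)\ge h+\zeta/2$. By \eqref{ampl}, after $Cj$ more steps this value is at least $h+1/2$. This proves \eqref{round2}.

\medskip
The constant word $2$ has $z=0$, so $u(n,0)\ge b^n(0)$. Claims 1 and 2 give \eqref{goal} for $N=2$, and Theorem \ref{sharp} is proved. \qed

\subsection{Time independent Hamiltonians}
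We now prove Theorem \ref{auto}. Take countably many disjoint intervals $I_k=(\sigma_k-r_k,\sigma_k+r_k)\subset(-1,1)$ and nonempty closed $\Z^2$-periodic sets $Z_k\subset\R^2$. The Hamiltonian
\[H(x,u,p)=(|p|-1)^+-\sum_k\min\big\{(r_k-|p-\sigma_k|)^+,\ \dist((x,u),Z_k)\big\}\]
satisfies (H1)-(H4).

We first check that $\Hb\ge0$ on $[-1,1]$, so that $u^0(t,0)\le0$. If $p\in[-1,1]$ lies in no $I_k$, then $px$ is a stationary solution. If $p=a/b\in I_k$ is rational, pick $X\in Z_k$ and join consecutive points of $X+\Z(b,a)$ by a segment of slope $\sigma_k+r_k$ followed by one of slope $\sigma_k-r_k$. The Hamiltonian vanishes for these two slopes, and the convex corners lie in $Z_k$. So the broken line is a stationary supersolution, and $\Hb(p)\ge0$ by \eqref{linear}. The remaining slopes follow by continuity.

\begin{lem}\label{block}
Let $0<\delta\le1/24$, let $p_1<\dots<p_J$ in $[0,1/2]$ have gaps at least $8\delta$, and let $\ell_j\ge1$. Suppose that the family $(I_k)$ contains the intervals of radius $\delta$ centered at $p_j\pm\delta$, and that the corresponding sets $Z_j^\pm$ satisfy
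\begin{equation}\label{sep}
|r-p_js|\ge14\delta\ell_j\qquad\text{for all }(s,r)\in Z_j^+-Z_j^-\text{ with }|s|\le4\ell_j.
\end{equation}
Then, with $g=|x|$ and $W=\sum_j\ell_j$, we have $u(W/(2\delta),0)\ge W/8$.
\end{lem}

\begin{proof}
Let $f$ be the convex piecewise affine function with edges of slope $p_j$ and horizontal length $\ell_j$, and with two unbounded edges on the graph of $|x|$. Then $f(0)\ge W/4$. Let $f_j$ be the affine function of the $j$-th edge, and $x_j$ the abscissa of its midpoint. By \eqref{sep}, the sets
\[A_j^\pm=\{y-f_j(x):\ (x,y)\in Z_j^\pm,\ |x-x_j|\le2\ell_j\}\]
are at distance at least $14\delta\ell_j$. So there is a $1$-Lipschitz function $b_j$, with $|b_j|\le2\delta\ell_j$, which equals $\mp2\delta\ell_j$ within distance $5\delta\ell_j$ of $A_j^\pm$. Put $h(t)=\delta t/2-f(0)-3\delta W$ and
\[w_j(t,x)=f_j(x)+h(t)+|\delta(x-x_j)+b_j(h(t))|\qquad\text{for }|x-x_j|\le\ell_j.\]

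The function $w_j$ is the maximum of two branches, with slopes $p_j\pm\delta$, each $\delta$-Lipschitz in $t$. Where the branch of slope $p_j+\delta$ is active, we have $b_j(h)\ge-\delta\ell_j$, so $\dist(h,A_j^+)>5\delta\ell_j$. Since $0\le w_j-f_j-h\le3\delta\ell_j$, this implies $\dist((x,w_j),Z_j^+)\ge\delta$, that is, $H(x,w_j,p_j+\delta)=-\delta$. The other branch is symmetric. Hence $w_j$ is a subsolution.

For $t\le W/(2\delta)$ we have $h\le0$. Let $w$ be the maximum of $|x|$ and of those $w_j$ which are defined at $x$. Then $w\ge f+h$. At $x_j\pm\ell_j$ we have $f-f_j\ge4\delta\ell_j$, so $w_j<f+h$ there. Thus $w$ is a Lipschitz subsolution on the whole line. Moreover $w(0,x)=|x|$, because $f-f(0)\le|x|$. By comparison, $u(W/(2\delta),0)\ge W/4-3\delta W\ge W/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
(i) For each $k\ge1$ we place one block of intervals, as in Lemma \ref{block}, inside $(2^{-k-1},2^{-k})$. We take $\delta=\delta_k$ small, $J$ comparable to $2^{-k}/\delta$, and $\ell_j=\ell=\delta^{-1/2}/16$. There are at most $9\ell$ integers $s$ with $|s|\le4\ell$. So some $\vartheta_j$ is at distance at least $1/(18\ell)\ge14\delta\ell$ from all the corresponding sets $p_js+\Z$. Then \eqref{sep} holds for $Z_j^-=\Z^2$ and $Z_j^+=\Z^2+(0,\vartheta_j)$.

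Here $W$ is comparable to $2^{-k}\delta^{-3/2}$. For $\ep_k=2\delta/W$, Lemma \ref{block} gives $e(\ep_k)\ge\delta/4\ge c\,2^{-2k/5}\ep_k^{2/5}$. It remains to choose $\delta_k$ so small that $\ep_k\le1/k$ and $\omega(\ep_k)\le2^{-k}$.

(ii) Take $Z_j^-=\R\times\Z$ and $Z_j^+=\R\times(\Z+\frac12)$, so that $H$ does not depend on $x$. Use the slopes $p_j=8j\delta\le\sqrt\delta$, $j\ge1$, and $\ell_j=1/(12p_j)$. Condition \eqref{sep} holds because $\frac12-\frac13\ge\frac{14}{96}$. Now $W$ is comparable to $\delta^{-1}|\log\delta|$. So $\ep=2\delta/W$ satisfies $e(\ep)\ge\delta/4\ge c\sqrt{\ep|\log\ep|}$. The block lies in $(6\delta,2\sqrt\delta)$, and the blocks of a rapidly decreasing sequence $\delta_k$ are disjoint.
\end{proof}

\appendix
\section{}
\begin{proof}[Proof of Lemma \ref{count}]
The map $(s,r)\mapsto(s,mr-js)$ sends $\Z^2$ onto the lattice
\[\mathcal L_j=\{(s,\rho)\in\Z^2:\ \rho+js\equiv0\pmod m\},\]
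which has covolume $m$. It sends the triangle $\Delta$ onto $\{0<\rho<s<\Lambda\}$, which contains a closed disc of radius $\Lambda/4$.

Let $a_j$ be a shortest nonzero vector of $\mathcal L_j$. By Minkowski's theorem, $|a_j|^2\le2m$. The lattice consists of rows parallel to $a_j$, at mutual distance $m/|a_j|$, with spacing $|a_j|$ along each row. So every point of the plane is within distance
\[\frac12\Big(|a_j|+\frac m{|a_j|}\Big)\le\frac{3m}{2|a_j|}\]
of $\mathcal L_j$. Therefore $\Lambda_j=6m/|a_j|\ge1$ is a covering length.

Since $0<|a_j|<m$, the first coordinate of $a_j$ is not divisible by $m$; otherwise both coordinates would be. As $m$ is prime, $a_j$ determines $j$ modulo $m$. There are $8k$ integer vectors of maximum norm $k$. Summing over $m$ consecutive values of $j$, we obtain
\[\sum_j\Lambda_j\le6m\sum_{a\in\Z^2,\ 0<|a|\le\sqrt{2m}}\frac1{|a|}\le48m\sqrt{2m}.\]
Hence $\Sigma\le CLm^{3/2}$.

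If $H$ does not depend on $u$, then $\Gamma\supset\Z\times\R$ and we can take $\Lambda_j=2$. If $H$ does not depend on $x$, then $\Gamma\supset\R\times\Z$, and it suffices that the projection of $\Delta$ on the $r$-axis have length greater than $1$. This holds for $\Lambda_j=1+m/\max\{|j|,|j+1|\}$, which gives $\Sigma\le Cm\log m$.
\end{proof}

\end{document}
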